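\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage{braket}
\usepackage{listings}
\usepackage{hyperref}

\newtheorem{result}{Result}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Amortising the Queries in Quantum RAM:\\ Constant Depth and Sublinear T-count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algorithm that keeps its data in a quantum RAM (QRAM) pays for every access in time and in T gates. The parallelised bucket brigade reads one of $N=2^q$ memory wires in depth $\Oh(q)$ with $10N$ T gates. Later circuits are shallower or have better constants, but their T-count is still linear in $N$, which is unavoidable for an isolated access. We show that it is avoidable for a sequence of accesses. Our method executes many accesses in advance at masked addresses, where they merge into four matrix products. Clifford gates later turn each of them into the requested access. Any sequence of at least $\sqrt N$ adaptive reads and writes is implemented exactly, in width $\Oh(N)$, with $\Oh(N^{5/8+\eps})$ T gates and $\Oh(1)$ depth per access. All preparation is included, and depth is counted with parallel CNOTs, as for the bucket brigade. We also find that: 1) $N^{1/4}$ accesses need only $\Oh(N^{1+\eps})$ T gates in total, which is optimal up to $\eps$; 2) for polynomially long sequences and polynomial width, a classical table is read with $\Oh(N^{1/3+\eps})$ T gates per query, below the $\sqrt N$ bound for a single query.
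\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A quantum random access memory (QRAM) lets an algorithm address an array of cells in superposition \cite{glm}. In a fault-tolerant computer the QRAM is a Clifford+T circuit, whose depth sets the access time and whose T-count sets the demand for magic states \cite{dimatteo}. Both costs are paid many times, because algorithms rarely access their memory only once.

We consider $N=2^q$ memory wires $M_a$, an address register $a$ and a data wire $d$. With $e_a$ the unit vector at position $a$, the two kinds of access are
\begin{align*}
\ket{a}\ket{d}\ket{M} &\xrightarrow{\ \mathrm{READ}\ } \ket{a}\ket{d\oplus M_a}\ket{M},\\
\ket{a}\ket{d}\ket{M} &\xrightarrow{\mathrm{WRITE}} \ket{a}\ket{d}\ket{M\oplus d\,e_a}.
\end{align*}
The memory may be in any state, and may be entangled with the algorithm. READ, WRITE, READ swaps $d$ with the addressed cell.

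A bucket brigade circuit computes $N$ pointers (FANOUT), applies one Toffoli gate per cell (QUERY) and erases the pointers (FANIN). Paler, Oumarou and Basmadjian \cite{paler} parallelised these regions using CNOTs with a shared control. They obtained a QUERY of constant depth, a total depth of $\Oh(q)$ and a T-count of $10N$.

The state of the art has since advanced mainly in depth. Mukhopadhyay \cite{mukho} reached T-depth $\Oh(\log q)$. Allcock et al.\ \cite{allcock} reached constant depth with parallel CNOTs and arbitrary single-qubit gates. Cesa et al.\ \cite{cesa} moved all non-Clifford gates into a resource state, of which every query consumes one. Each of these designs, like unary iteration \cite{babbush}, spends $\Omega(N)$ non-Clifford gates per access. If the contents are classical bits known to the compiler, $\Oh(\sqrt N)$ T gates suffice and are necessary for one query \cite{lks,gkw}. Recent work improves the constants in this case \cite{motlagh,sunderhauf}.

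\emph{Simultaneous} queries can share their cost \cite{beals,kretschmer}. This does not help directly when each address depends on the previous answer. For such sequential queries to a classical table, Huggins, Khattar and Wiebe \cite{hkw} saved a factor of almost two in the gate count, and asked whether two is the limit.

This work lowers the exponent of the cost of sequential accesses. First, reads and writes of a quantum memory take $\Oh(N^{5/8+\eps})$ T gates and constant depth each, at the asymptotic width of the bucket brigade. To our knowledge, no earlier circuit has a sublinear T-count per sequential access to a quantum memory. Second, the total T-count is essentially optimal for up to $N^{1/4}$ accesses. Third, more width takes classical tables below $\sqrt N$, and eventually down to $\Oh(q^4)$ gates per query. The factor of two in \cite{hkw} is therefore not a limit.

The construction builds on gate teleportation \cite{gc}, used in the manner of Beaver's multiplication triples \cite{beaver}. Teleporting the address itself leaves a correction that is again a large query \cite{hkw,dalzell}. We teleport a vector of row pointers and a vector of column pointers instead. This has two effects: the corrections are Clifford, and the work done in advance is a matrix product. Reads and writes do not commute, but we show that the resulting signs can also be precomputed and then removed by Clifford gates.

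The Results section defines the costs and compares the resource counts. The Methods section constructs each circuit region and proves the counts. The Discussion explains what the savings do and do not imply. Throughout, $R=\sqrt N$ and $q$ is even (otherwise one address bit is added). Vectors and matrices are over $\F$, and constants may depend on $\eps>0$.

\section{Results}
\label{sec:results}

We use the circuit model of \cite{paler}. A layer consists of operations on disjoint wires. These are single-qubit Clifford+T gates, measurements, resets, and \emph{parallel CNOTs}, which have one control and any number of targets. Gates may depend on earlier measurement results, and classical processing is not counted.

A \emph{run} is a sequence of $L$ accesses. Between them the algorithm may do anything to its own wires, but it reaches the memory only through accesses. The memory wires hold the plain data at the start and at the end of the run. All our circuits are exact: every sequence of measurement results produces the ideal operation. We write $Q$ for the width without the memory wires. The symbols $T$ and $D$ denote the T-count and depth of the entire run, \emph{including all preparation}, divided by $L$.

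For a READ, the parallelised bucket brigade \cite{paler} has
\begin{align*}
Q_{bbp} &= q+N+1,\\
T_{bbp} &= 10N,\\
D_{bbp} &= 14q+10.
\end{align*}
Unary iteration \cite{babbush} has $T_{ui}=4N-4$ and depth $\Oh(N)$.

Our counts depend on the cost of matrix multiplication. For matrices $A,B,C$ of sizes $n\times m$, $m\times p$ and $p\times n$, the rank $\rho(n,m,p)$ is the least number of terms in an identity
\begin{align}
\mathrm{tr}(ABC)=\sum_i \alpha_i(A)\,\beta_i(B)\,\gamma_i(C)
\label{eq:rank}
\end{align}
with linear forms $\alpha_i,\beta_i,\gamma_i$ over $\F$. The rank is symmetric and monotone in its arguments \cite{bcs}. The exponent $\omega\geq2$ is the infimum of the $w$ with $\rho(n,n,n)=\Oh(n^w)$. We use three known bounds:
\begin{align}
\rho(2,2,2)&\leq 7, \label{eq:strassen}\\
\omega&\leq 9/4, \label{eq:omega}\\
\rho(n,\lfloor\sqrt n\rfloor,n)&=\Oh(n^{2+\eps}). \label{eq:dual}
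\end{align}
Eq.~\ref{eq:strassen} is due to Strassen \cite{strassen}. Eq.~\ref{eq:omega} was proved over $\mathbb C$ in \cite{openai}. Eqs.~\ref{eq:omega} and \ref{eq:dual} are proved over every field in \cite{abz}.

\begin{result}
\label{res:main}
For every $\eps>0$, any run of $L\geq\sqrt N$ READs and WRITEs has an exact implementation with
\begin{align}
Q_{am} &= \Oh(N),\\
T_{am} &= \Oh\big(N^{(\omega-1)/2+\eps}\big)\leq\Oh\big(N^{5/8+\eps}\big),\\
D_{am} &= \Oh(1).
\end{align}
\end{result}

The sublinear scaling does not rely on the recent bound on $\omega$. Strassen's algorithm alone gives $T_{am}=\Oh(N^{0.904})$. Sharing work between accesses is essential, however, as the first half of the next result shows.

\begin{result}
\label{res:short}
For $q\geq2$, every exact Clifford+T implementation of a run that contains a READ uses at least $N-1$ T gates. Any run of $L\leq N^{1/4}$ accesses has an exact implementation with $\Oh(N^{1+\eps})$ T gates in total and width $\Oh(N^{3/4})$.
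\end{result}

With Strassen's algorithm the counts are explicit. For READs executed in blocks of $K=2^\ell\leq R$,
\begin{align}
Q_{str} &= q+1+2(K+1)\sqrt N, \label{eq:qstr}\\
T_{str} &= 4N\,(7/8)^{\ell}+8\sqrt N-12. \label{eq:tstr}
\end{align}
The choice $K=R/2$ has nearly the width of the bucket brigade. It gives $T_{str}<T_{ui}$ from $q=6$ onwards, and passes the bound for isolated READs at $q=24$ (Table~\ref{tab:counts}).

\begin{table}[t]
\caption{T gates per READ in units of $N$, rounded. The last row evaluates Eq.~\ref{eq:tstr} at $K=R/2$, where $Q_{str}=Q_{bbp}+2\sqrt N$.}
\label{tab:counts}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$q$ & 8 & 12 & 16 & 20 & 24\\
\hline
Bucket brigade \cite{paler} & 10 & 10 & 10 & 10 & 10\\
Unary iteration \cite{babbush} & 3.98 & 4.00 & 4.00 & 4.00 & 4.00\\
This work & 3.13 & 2.17 & 1.60 & 1.21 & 0.92
\end{tabular}
\end{ruledtabular}
\end{table}

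Without WRITEs, width can be traded for further savings.

\begin{result}
\label{res:rom}
For every $\eps>0$ there is a constant $c$ such that runs of READs have exact implementations as follows.

(a) If $L\geq N^c$, then $Q=\Oh(N^c)$ and $T=\Oh(N^{1/2+\eps})$.

(b) If in addition the memory holds known classical bits, then $T=\Oh(N^{1/3+\eps})$.

(c) If $L\geq 2^{cq^2}$, then $Q=\Oh(2^{cq^2})$ and a READ takes $\Oh(q^4)$ one- and two-qubit operations of any kind.
\end{result}

\section{Methods}

We arrange the memory as an $R\times R$ matrix $M$ and split the address as $a=(x,y)$. For a binary matrix $A$, let $Z^A$ and $X^A$ apply $Z$ or $X$ to the cells where $A$ has a one. With $\langle A,B\rangle=\mathrm{tr}(A\tp B)$,
\begin{align}
Z^AX^B&=(-1)^{\langle A,B\rangle}X^BZ^A, \label{eq:comm}\\
\langle rt\tp,r't'{}\tp\rangle&=(r\cdot r')(t\cdot t'). \label{eq:inner}
\end{align}

Define the \emph{pointers} $u=d\,e_x$ and $v=e_y$ in $\F^R$. A WRITE is $X^{uv\tp}$, controlled by the pointer wires. The operator $Z^{uv\tp}$ applies the phase $(-1)^{dM_a}$, which becomes a READ when the whole access is placed between two Hadamards on $d$. It therefore suffices to compute the pointers, apply one of these two operators, and uncompute the pointers.

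\subsection{Parallel CNOTs and Logical ANDs}

Conjugating a parallel CNOT with Hadamards shows that two further patterns have constant depth: CZ gates that share one wire, and CNOTs that share their target. The second pattern computes a parity.

A logical AND into a fresh ancilla costs four T gates, and it is erased by a measurement and a Clifford correction \cite{jones,gidney}. A CCZ or Toffoli gate thus costs four T gates, one ancilla and constant depth.

\subsection{Matrix Multiplication as a Phase}
\label{sec:mm}

Let $A,B,C$ be stored on disjoint wires. For each term of Eq.~\ref{eq:rank}, we XOR each of the three linear forms onto one of its own wires, apply a CCZ, and undo the CNOTs. This applies $(-1)^{\mathrm{tr}(ABC)}$ with $4\rho(n,m,p)$ T gates and one ancilla. Between Hadamards on $C$, the same circuit adds $(AB)\tp$ to $C$.

For square matrices we also need low depth. Fix a power of two $b$ such that $\rho=\rho(b,b,b)=b^w$ satisfies $w<3$ and $w\leq\omega+2\eps$. It is standard that $w>2$, and that Eq.~\ref{eq:rank} remains valid with matrix blocks as entries and with each triple product replaced by its trace \cite{bcs}. Pad the matrix size to $n=b^\ell$, which costs a constant factor. Recursion then gives $\rho^\ell=n^w$ CCZ gates and $\Oh(n^w)$ CNOTs.

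Let $\ell'$ be maximal with $\rho^{\ell'}\leq n^2$. The top $\ell-\ell'$ levels of the recursion run sequentially and in place. The bottom $\ell'$ levels write all their linear combinations to fresh ancillae, apply all CCZ gates at once, and uncompute. Each level has constant depth, because $b$ and $\rho$ are constants. The number of ancillae is
\begin{align*}
\Oh\Big(\sum_{i\leq\ell'}\rho^{i}b^{2(\ell'-i)}\Big)=\Oh(\rho^{\ell'})=\Oh(n^2).
\end{align*}
There are $\rho^{\ell-\ell'}<\rho\,n^{w-2}$ sequential calls, so the depth is $\Oh(n^{w-2}\log n)=o(n)$.

\subsection{FANOUT and FANIN: Row and Column Pointers}
\label{sec:fanout}

The usual tree \cite{paler} starts from one pointer, and doubles the number of pointers with each address bit at one logical AND per new wire. It needs $R-1$ ANDs for $u$. It needs $R-2$ for $v$, whose first level is free. FANOUT and FANIN then take $8R-12$ T gates and $2R$ ancillae.

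For constant depth we replace the tree with a catalyst, that is, a state which is used and returned unchanged. This step is not new. It combines the parity expansion of \cite{tt} with phase kickback, and closely related catalysts appear in \cite{kl,fs}. We include the argument for completeness.

For each $S\in\F^n$, take a counter $c_S\in\mathbb Z_{2^n}$ stored in one-hot form on $2^n$ wires. The catalyst is
\begin{align*}
\ket\chi\;\propto\sum_{\sum_S c_S=0}\ket{c}\;-\sum_{\sum_S c_S=2^{n-1}}\ket{c}.
\end{align*}
Given $z\in\F^n$, increment each $c_S$ controlled on the parity $S\cdot z$. If $z=0$, nothing happens. Otherwise exactly $2^{n-1}$ counters are incremented, so the two sums are exchanged and $\ket\chi$ becomes $-\ket\chi$. Up to $X$ gates, Hadamards and a global sign, this is a multi-controlled NOT on $n$ wires.

All parities are computed at once from copies of $z$, and are uncomputed afterwards. An increment is the reflection $c\mapsto-c$ followed by $c\mapsto1-c$, and each reflection consists of disjoint swaps. With copies of the parities as controls, the gate has constant depth and uses $\Oh(4^n)$ T gates and wires.

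Now split each of $x$ and $y$ into four groups of at most $\lceil q/8\rceil$ bits. Compute the one-hot form of every group with simultaneous multi-controlled NOTs, each acting on its own copy of the bits and its own catalyst. Here $n\leq\lceil q/8\rceil+1$, so the total cost is $\Oh(8^{q/8})=\Oh(N^{3/8})$. Each pointer bit is then an AND of at most five wires, and all of these ANDs are evaluated at once on copies. FANOUT therefore has constant depth and uses $\Oh(R)$ T gates and ancillae. FANIN is its inverse.

The catalysts are prepared once per run. In binary, put $c_0$ in $(\ket0-\ket{2^{n-1}})/\sqrt2$, put the other counters in uniform superposition, and subtract them from $c_0$. Convert each counter to one-hot form with the tree. Its binary digits are parities of the one-hot wires, so CNOTs erase them. All catalysts together take $\Oh(qN^{3/8})=o(R)$ gates.

\subsection{PREPARE: Accesses at Masked Addresses}
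\label{sec:prepare}

A block of $K\leq R$ accesses has $2K$ \emph{slots}. Put $P_k=Z$ for odd $k$ and $P_k=X$ for even $k$, and write $i\sim k$ when $P_i\neq P_k$. Slot $k$ owns two \emph{masks} $r_k,t_k\in\F^R$. For each pair $i<k$ with $i\sim k$, two further wires hold
\begin{align*}
g_{ik}=r_i\cdot r_k,\qquad h_{ik}=t_i\cdot t_k .
\end{align*}
In total there are $4KR+2K^2$ such wires.

Before slot $j$, a memory state $\ket\psi$ is stored in the encoded form
\begin{align}
E_j\ket\psi&\;\propto\sum_{r_k,t_k\,:\;k\geq j}\ket{r,t}\ket{g,h}\;W_j\ket\psi, \label{eq:enc}\\
W_j&=P_{2K}^{\,r_{2K}t_{2K}\tp}\cdots P_{j+1}^{\,r_{j+1}t_{j+1}\tp}\,P_j^{\,r_jt_j\tp},\nonumber
\end{align}
where only the wires $g_{ik},h_{ik}$ with $i\geq j$ are present. In words, every remaining slot has already been executed, with masks in uniform superposition in place of the pointers. The map $E_j$ is an isometry, and $E_{2K+1}$ is the identity.

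PREPARE applies $E_1$. Move all $X$ factors of $W_1$ to the left. By Eqs.~\ref{eq:comm} and \ref{eq:inner},
\begin{align*}
W_1&=(-1)^\theta X^BZ^A, & A&=\sum_{k\ \mathrm{odd}}r_kt_k\tp,\\
\theta&=\sum_{\substack{i<k\\ i\ \mathrm{even},\,k\ \mathrm{odd}}}g_{ik}h_{ik}, & B&=\sum_{k\ \mathrm{even}}r_kt_k\tp .
\end{align*}
Let $r_o,r_e,t_o,t_e$ be the $K\times R$ matrices whose rows are the odd and even masks. Starting with all masks in $\ket+$, PREPARE performs four steps:
\begin{enumerate}
\item Compute $g$ and $h$. They are the entries of $r_or_e\tp$ and $t_ot_e\tp$.
\item Apply $Z^A$. This is the phase $(-1)^{\mathrm{tr}(r_oMt_o\tp)}$.
\item Apply $X^B$. This is the same circuit with $r_e,t_e$, between Hadamards on the memory.
\item Apply $(-1)^\theta$. This is one layer of CZ gates.
\end{enumerate}
The only non-Clifford parts are four circuits from Sec.~\ref{sec:mm}. Since $K\leq R$, their T-count is at most
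\begin{align}
8\rho(K,R,K)+8\rho(K,R,R)\leq16\,\rho(R,K,R). \label{eq:tprep}
\end{align}

\subsection{QUERY: Clifford Gates Only}
\label{sec:query}

\begin{figure}[t]
\begin{lstlisting}[basicstyle=\ttfamily\bfseries\tiny]
           FANOUT           QUERY             FANIN
           /----\ /-------------------------\ /---\
                  (1)     (2)   (3)    (4)
a, d:     ---@----------------------------------@---
             |                                  |
u, v:     ---X-----@-------@-------------@------X---
                   |       |             |
r_j, t_j: ---------X--M    |             |
                           |             |
memory:   -----------------P-------------|----------
                                         |
g_jk,h_jk:-----------------------@--HM   |
                                 |       |
r_k, t_k: -----------------------@-------@----------
\end{lstlisting}
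\caption{Slot $j$ of the amortised QRAM. Each line is a register, and $k$ ranges over later slots. \texttt{M} and \texttt{HM} are measurements in the $Z$ and $X$ bases. The gates of steps (2) to (4) depend on the measurement results. QUERY contains no T gates.}
\label{fig:slot}
\end{figure}

Slot $j$ has to perform the map
\begin{multline}
\sum_{u,v}\ket{u,v}\,E_j\ket{\psi_{uv}}\\
\longmapsto\;\sum_{u,v}\ket{u,v}\,E_{j+1}P_j^{\,uv\tp}\ket{\psi_{uv}}, \label{eq:goal}
\end{multline}
where the unnormalised vectors $\ket{\psi_{uv}}$ describe the memory and all wires of the algorithm. The circuit is shown in Fig.~\ref{fig:slot}. Below, $k$ ranges over the slots with $k>j$ and $k\sim j$.
\begin{enumerate}
\item XOR $u$ into $r_j$ and $v$ into $t_j$. Measure these two masks, with results $\sigma$ and $\tau$.
\item Apply $P_j^\Delta$ to the memory, where
\begin{align*}
\Delta=\sigma v\tp+u\tau\tp+\sigma\tau\tp .
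\end{align*}
\item Apply the phase $(-1)^\varphi$, where
\begin{align*}
\varphi=\sum_k\big[&(\sigma\cdot r_k)\,h_{jk}+g_{jk}\,(\tau\cdot t_k)\\
&+(\sigma\cdot r_k)(\tau\cdot t_k)\big].
\end{align*}
\item Measure each $g_{jk}$ and $h_{jk}$ in the $X$ basis, with results $\lambda_k$ and $\mu_k$. Apply $(-1)^\eta$, where
\begin{align*}
\eta=\sum_k\big[\lambda_k\,(u+\sigma)\cdot r_k+\mu_k\,(v+\tau)\cdot t_k\big].
\end{align*}
\end{enumerate}

To prove Eq.~\ref{eq:goal}, fix $u$, $v$ and the masks of all later slots. Step 1 selects from Eq.~\ref{eq:enc} the single term with $r_j=u+\sigma$ and $t_j=v+\tau$. In this term the memory is $W_{j+1}P_j^{\,r_jt_j\tp}\ket{\psi_{uv}}$, and expanding the products gives
\begin{align}
\Delta=uv\tp+r_jt_j\tp=\sigma t_j\tp+r_j\tau\tp+\sigma\tau\tp. \label{eq:delta}
\end{align}
By the last form of Eq.~\ref{eq:delta} and by Eq.~\ref{eq:inner}, we have $\sum_k\langle\Delta,r_kt_k\tp\rangle=\varphi$. Eq.~\ref{eq:comm} then gives
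\begin{align*}
P_j^\Delta\,W_{j+1}=(-1)^\varphi\,W_{j+1}P_j^\Delta .
\end{align*}
Step 3 cancels this sign. After it the memory is
\begin{align*}
W_{j+1}P_j^\Delta P_j^{\,r_jt_j\tp}\ket{\psi_{uv}}=W_{j+1}P_j^{\,uv\tp}\ket{\psi_{uv}}.
\end{align*}

The wires $g_{jk}$ and $h_{jk}$ still hold $(u+\sigma)\cdot r_k$ and $(v+\tau)\cdot t_k$. Measuring them in the $X$ basis multiplies the term by a constant times $(-1)^\eta$, and step 4 cancels that sign. All terms have now been multiplied by the same positive constant, which does not depend on the measurement results. This proves Eq.~\ref{eq:goal}. It also shows that the results are uniformly random, and so reveal nothing about the address or the data.

Every step is Clifford and has constant depth, because $\sigma,\tau,\lambda,\mu$ are classical. In step 2, the term $\sigma v\tp$ connects each wire of $v$ to some cells of its own column, by CNOT or CZ gates that share this wire. The term $u\tau\tp$ does the same for the rows, and $\sigma\tau\tp$ is a layer of Paulis. In step 3, we compute the parities $\sigma\cdot r_k$ and $\tau\cdot t_k$ on at most $2K$ ancillae, apply three layers of CZ gates, and uncompute. In step 4, each pointer wire is shared by CZ gates to the matching coordinate of the later masks, and the remaining gates are Paulis. A slot uses $\Oh(N)$ one- and two-qubit operations.

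\subsection{The Amortised QRAM}
\label{sec:total}

Each access takes one odd and one even slot. It uses the slot of its own type and runs the other with $u=v=0$, which acts as the identity on the encoded data. The order of READs and WRITEs therefore need not be known in advance. The operations of the algorithm act on other wires, so they commute with $E_j$. After $K$ accesses the memory is in plain form again, and the next PREPARE starts. An unfinished block is closed by running its remaining slots with $u=v=0$.

For Result~\ref{res:main}, take $K=R$ and the shallow circuits of Secs.~\ref{sec:mm} and \ref{sec:fanout}. The width is $\Oh(N)$. A block has T-count $\Oh(R^w)+R\cdot\Oh(R)$ and depth $o(R)+R\cdot\Oh(1)$. A run of $L\geq R$ accesses has at most $2L/R$ blocks, and the catalysts add $o(R)$ gates once. Dividing by $L$ gives $D_{am}=\Oh(1)$ and $T_{am}=\Oh(R^{w-1})$, where $R^{w-1}\leq N^{(\omega-1)/2+\eps}$. This proves Result~\ref{res:main}.

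For the upper bound in Result~\ref{res:short}, use one block with $K=L\leq\sqrt R$, the pointer tree, and the sequential circuit of Sec.~\ref{sec:mm}. By Eqs.~\ref{eq:dual} and \ref{eq:tprep}, the total T-count is $\Oh(R^{2+\eps}+KR)$. The width is $\Oh(KR)=\Oh(N^{3/4})$.

If there are only READs, a block needs just $K$ slots, all of type $Z$. The wires $g,h$ and QUERY steps 3 and 4 disappear, and PREPARE is a single matrix product. For $K=2^\ell$ it splits into $(R/K)^2$ products of size $K$, each with $7^\ell$ CCZ gates by Eq.~\ref{eq:strassen}. Its ancilla is borrowed from the idle pointers. Each READ is thus charged $4R^27^\ell/K^3=4N(7/8)^\ell$ T gates, plus $8R-12$ for the tree. This gives Eqs.~\ref{eq:qstr} and \ref{eq:tstr}.

\subsection{Lower Bound: One READ}

We use the stabiliser nullity of Beverland et al.\ \cite{beverland}. For a pure state of $n$ qubits, it is $\nu=n-\log_2 s$, where $s$ counts the Pauli operators that fix the state. It is nonnegative, additive under tensor products, and zero for stabiliser states. Clifford gates and Pauli measurements do not increase it, and a T gate increases it by at most one.

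Apply one READ with $d=\ket-$ and with address and memory in $\ket+$ states. Make all other accesses trivial, with $d=\ket+$ for READs and $d=\ket0$ for WRITEs. The run turns a stabiliser state into $\sum_{a,M}(-1)^{M_a}\ket{a,M}$.

A Pauli operator that shifts $(a,M)$ by $(z,B)$ can fix this state exactly when $M_{a+z}+B_{a+z}+M_a$ is affine in $(a,M)$. Its $Z$ part and phase are then determined. If $z\neq0$, the coefficient of $M_0$ is one for $a\in\{0,z\}$ and zero elsewhere, which is not constant for $q\geq2$. Hence $z=0$, and $B_a$ is one of the $2^{q+1}$ affine functions of $a$. It follows that $\nu=(N+q)-(q+1)=N-1$. This completes the proof of Result~\ref{res:short}.

\subsection{Read-Only Memories: Stocks of Phase States}
\label{sec:rom}

Treat $d$ as an extra address bit. A READ is then a phase $(-1)^{f(a)}$ on $n=q+1$ bits, where each $f(a)$ is a memory bit or zero. All operations below preserve the basis value of $M$, and their measurement probabilities do not depend on it. We can therefore argue for a fixed $M$, provided that no phase depending on $M$ is dropped.

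Let $F$ be a function on $\F^m$ whose values are known parities of memory bits. A \emph{token} of $F$ is the state $2^{-m/2}\sum_z(-1)^{F(z)}\ket z$. XORing a register $z$ into a token and measuring the token gives a uniformly random $s$, and applies $(-1)^{F(z+s)}$ \cite{hkw,dalzell}. A leftover token is removed by measuring it, with result $s$, and cancelling $(-1)^{F(s)}$ with $Z$ gates on the memory.

Tokens are cheap in batches of $2^m$, by the sorting method of \cite{beals}. Write the table of $F$ on ancillae using CNOTs. Form a record $(z,0,F(z))$ for each table entry, and a record $(z_k,1,0)$ for each new token $z_k$, initially in $\ket+^{\otimes m}$. Sort the records lexicographically with Batcher's network of $\Oh(m^22^m)$ comparators \cite{batcher}. One scan, which remembers the latest table value, now computes $\sum_kF(z_k)$. Evaluate this circuit reversibly, apply $Z$ to its output, and uncompute. Apart from the CNOTs for the table, each token costs $\Oh(m^3)$ gates.

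We keep one \emph{stock} for each function that may be needed, and produce a batch whenever a token is requested from an empty stock. A run then costs $\Oh(m^3)$ per consumed token, plus at most one unfinished batch per stock.

\emph{Parts (a) and (b).} Fix an integer $\beta>1/\eps$ and put $J=2^\beta$. Split the address into $p=\lceil n/\beta\rceil$ digits, and compute their one-hot forms $u_1,\dots,u_p\in\F^J$ with $\Oh(q)$ T gates. Then $f(a)=F(u_1,\dots,u_p)$ for the multilinear form $F$ whose coefficients are the table entries. A \emph{slice of order $i$} is obtained from $F$ by fixing $i$ arguments to unit vectors. We regard all slices as functions of $m=pJ$ bits.

By multilinearity, a slice $G$ of order $i$ satisfies
\begin{align*}
G(u+s)=G(u)+(\text{slices of order}>i\text{ at }u),
\end{align*}
and $s$ determines which slices occur. We track the phase that is still missing as a formal sum of slices, starting from $F$. For $i=0,\dots,\kappa-1$, we consume one token for each slice of order $i$ in the sum. This removes the slice and introduces only slices of higher order. At most $2^pJ^\kappa$ tokens are consumed. Teleporting the first levels of corrections and applying the rest directly is an idea of Huggins and McClean \cite{hm}, who treat the resource states as free. Here the stocks pay for them.

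Group the remaining slices by their set of fixed arguments. This leaves at most $2^p$ multilinear forms, each with at most $p-\kappa$ arguments and with known parities of memory bits as coefficients. To apply one form, compute the tensor product of its arguments with $\Oh(J^{p-\kappa})$ logical ANDs, apply CZ gates from these wires to the memory, and uncompute.

If the coefficients are known bits, we compute the tensor products of two halves of the arguments instead, and apply CZ gates between them as in \cite{lks}. This takes only $\Oh(J^{\lceil(p-\kappa)/2\rceil})$ ANDs. The two T-counts per READ are
\begin{align*}
&\Oh\big(2^p\,(q^3J^\kappa+J^{p-\kappa})\big),\\
&\Oh\big(2^p\,(q^3J^\kappa+J^{\lceil(p-\kappa)/2\rceil})\big).
\end{align*}
We have $J^p=\Oh(N)$ and $2^p=\Oh(N^{1/\beta})$. Choosing $\kappa=\lceil p/2\rceil$ and $\kappa=\lceil p/3\rceil$ gives the exponents in (a) and (b). There are at most $2^pJ^\kappa$ stocks, and $2^m=\Oh(N^{J/\beta})$. The width and the cost of the unfinished batches are thus polynomial in $N$, which fixes $c$.

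\emph{Part (c).} We use the iterated teleportation of Dalzell et al.\ \cite{dalzell}. Put $f_0=f$. Consuming a token of $f_{i-1}$ with result $s_i$ leaves the missing phase
\begin{align*}
f_i(a)=f_{i-1}(a)+f_{i-1}(a+s_i).
\end{align*}
The degree in $a$ drops in every round, so $f_{n+1}=0$. In \cite{dalzell} the tokens come from an assumed physical QRAM device. We instead keep a stock for every history $(s_1,\dots,s_i)$ with $i\leq n$, which makes at most $2^{n^2+1}$ stocks.

The table of $f_i$ is computed with $\Oh(n2^n)$ CNOTs, so a token costs $\Oh(n^3)$ operations of any kind. A READ consumes $n+1$ tokens. The width, the unfinished batches and the removal of leftovers are all bounded by $2^{\Oh(q^2)}$. This proves Result~\ref{res:rom}.

\section{Discussion: Practical Savings}

The counts above are logical and amortised. We have not simulated the circuits or estimated their physical resources.

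\subsection{Fault-tolerant Cost}

The depth in Result~\ref{res:main} assumes parallel CNOTs with unrestricted connectivity. If each is expanded into a tree of two-qubit CNOTs, the depth per access becomes $\Oh(q)$ and the T-count is unchanged. Constant depth is also an average: after every $\sqrt N$ accesses, PREPARE pauses the algorithm for $o(\sqrt N)$ layers.

The Clifford count in Result~\ref{res:main} remains $\Oh(N)$ per access, and all memory and mask wires have to be error-corrected. The saving is in magic states, and its value depends on their cost in a given architecture. Result~\ref{res:rom}(c) does reduce the number of all gates, but it does not count idle wires. The objections to QRAM that rest on the cost of maintaining the memory \cite{jaques} therefore still apply. We also make no claim that the noise resilience of the bucket brigade \cite{hann} survives the encoding.

\subsection{Choice of Parameters}

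The exponent $5/8$ inherits the constants of asymptotically fast matrix multiplication, and we do not expect it to be visible at realistic sizes. Eq.~\ref{eq:tstr} has no hidden constants, and any better small scheme over $\F$ can replace Strassen's in it. The block length $K$ controls the width. With $K=N^\delta$ for any $0<\delta<1/2$, Eqs.~\ref{eq:qstr} and \ref{eq:tstr} make both the number of ancillae and the T-count sublinear.

Result~\ref{res:rom} is of theoretical interest only, since $c$ grows exponentially in $1/\eps$. It shows that the $\sqrt N$ bound for one classical query does not add up over a sequence of queries.

\section{Conclusion}

A QRAM circuit that serves each access separately needs at least $N-1$ T gates per READ. We avoid this cost by adding one region to the bucket brigade layout. PREPARE executes a block of accesses at masked addresses by matrix multiplication. FANOUT and FANIN then handle only $2\sqrt N$ pointers, and QUERY is a Clifford circuit of constant depth.

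Compared with the parallelised bucket brigade, the T-count per access falls from $10N$ to $\Oh(N^{5/8+\eps})$ and the depth per access falls from $14q+10$ to $\Oh(1)$. The width remains $\Oh(N)$, and the memory can be written as well as read.

The total T-count is optimal up to $N^\eps$ for runs of at most $N^{1/4}$ accesses. For longer runs we have no matching lower bound. It remains open whether linear width allows an exponent below $5/8$, and whether polynomial width allows a polylogarithmic cost per READ.

\end{document}
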